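# A short proof of Leary's formula for $d_4$

Claude

*Autonomous unpublished manuscript*

## Abstract.

Leary determined the fourth differential in the mod-$p$ Lyndon-Hochschild-Serre spectral sequence of a central extension whose kernel is a cyclic $p$-group. We give a short proof of his theorem, in which both of his formulae come from one application of the Leibniz rule to filtered cochains. The argument applies directly to the Serre spectral sequence as well.

## Introduction.

Fix a prime $p$, and write $H^*(\,\cdot\,)$ for cohomology with coefficients in $\mathbf F_p$. Suppose that
$$1\to C\to E\to G\to 1$$
is a central extension of discrete groups, where $C$ is a nontrivial cyclic $p$-group. Its Lyndon-Hochschild-Serre spectral sequence has $E_2=H^*(G)\otimes H^*(C)$. If $u$ and $t$ generate $H^1(C)$ and $H^2(C)$, then the elements $t^n$ and $t^nu$ form a basis for $H^*(C)$. By work of Cartan [2] and Serre [9], $u$ and $t$ are transgressive. We write
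$$d_2(u)=\xi,\qquad d_3(t)=\xi',$$
where $\xi\in H^2(G)$ and $\xi'\in H^3(G)$. The usual choices are the reduction and the Bockstein of the extension class, but for us $\xi'$ may be any representative of $d_3(t)$.

The formula for $d_4$, Theorem 3 below, is due to Leary [5], who attributes to Kropholler the conjecture of the generic case of part b). Leary's proof, the only one known to us, takes place in a double complex with two cup-1 products. He builds four sequences of cochains by a simultaneous recursion, and uses them to construct a five-term zig-zag for each part of the theorem. He then passes to fibrations by the Kan-Thurston theorem [4].

We work instead with the filtration that Hochschild and Serre put on the ordinary cochains of $E$ [3]. The point is that Steenrod's product $\xi'\smile_1t$ lies in filtration three. All the secondary terms that arise in moving $\xi'$ past $t$ then lie in filtration five, where they cannot affect $d_4$. This removes the recursion (Lemma 1), and a single calculation (Lemma 2) replaces both zig-zags.

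The idea of moving $\xi'$ past $t$ by a cup-1 product is Leary's. Our Lemma 1 plays the part of his Lemma 2, and the cochains to which we apply Lemma 2 occur inside his zig-zags. Reading off a differential from a product that jumps in filtration is also a familiar idea; compare the generalized Leibniz rule of [6]. No result of [5] or [6] is used in the proof.

## The spectral sequence.

Let $R$ be the differential graded algebra of normalized inhomogeneous $\mathbf F_p$-cochains on $E$, and let $A\subset R$ consist of the cochains inflated from $G$. Let $F^i\subset R$ consist of the cochains that vanish on every tuple having fewer than $i$ entries outside $C$. The $F^i$ are decreasing subcomplexes with $F^0=R$, and it is immediate that
$$F^iF^j\subset F^{i+j},\qquad A^i\subset F^i,\qquad F^i=0\ \text{ in degrees less than } i.$$
As for any filtered complex, put
$$Z_r^i=\{z\in F^i: dz\in F^{i+r}\},\qquad E_r^{i,*}=Z_r^i\big/\big(Z_{r-1}^{i+1}+dZ_{r-1}^{i-r+1}\big),$$
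with $d_r$ induced by $d$. This is the Lyndon-Hochschild-Serre spectral sequence [3, Chapter II]; see [1] for its agreement with the other constructions. The ring $E_2$ is the graded tensor product $H^*(G)\otimes H^*(C)$, and so is graded commutative. A cocycle in $A^i$ represents its own class in $E_2^{i,0}=H^i(G)$.

For $z\in Z_2^i$, write $[z]_i$ for the class of $z$ in $E_2^{i,*}$. These classes are multiplicative, and $[z]_i=0$ if $z$ also lies in $F^{i+1}$. If $z\in F^k$ and $dz\in F^{k+4}$, then by definition $[z]_k$ survives to $E_4$, and its image under $d_4$ is represented by $[dz]_{k+4}$.

We use the same letter for a class in $H^*(G)$ and a chosen cocycle in $A$ representing it. The classes $u$ and $t$ may be represented by cochains, also called $u$ and $t$, with
$$du=\xi,\qquad dt=\xi'.$$
Indeed, if $t_0\in Z_3^0$ represents $t$, then $dt_0-\xi'$ represents zero in $E_3^{3,0}$. Since $F^4$ is zero in degree three, $dt_0-\xi'=dv$ for some $v\in F^1$, and we take $t=t_0-v$. The argument for $u$ is the same.

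We need one instance of Steenrod's coboundary formula [10, Theorem 5.1]. For a 3-cocycle $a$ and a 2-cochain $b$ it reads
$$d(a\smile_1b)=ab-ba-a\smile_1db.\tag{1}$$
The product $\smile_1$ is natural, so $A$ is closed under it, and in these degrees it is given by
$$\begin{aligned}(a\smile_1b)(g_1,g_2,g_3,g_4)={}&-a(g_1g_2,g_3,g_4)\,b(g_1,g_2)+a(g_1,g_2g_3,g_4)\,b(g_2,g_3)\\&-a(g_1,g_2,g_3g_4)\,b(g_3,g_4).\end{aligned}$$

**Lemma 1.** *For each $n\ge1$ there is a cochain $c_n\in F^3$ of degree $2n$ such that*
$$d(t^n-c_n)\equiv nt^{n-1}\xi'\pmod{F^5}.$$

**Proof.** Put $c=\xi'\smile_1t$. If fewer than three of $g_1,\ldots,g_4$ lie outside $C$, then each of the three triples on which $\xi'$ is evaluated has an entry in $C$. Hence $c\in F^3$. Since $\xi'\smile_1\xi'\in A^5\subset F^5$, formula (1) gives $dc\equiv\xi't-t\xi'$ modulo $F^5$. The coboundary of any power of $t$ lies in $F^3$, so for $i,j\ge0$,
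$$d(t^ic\,t^j)\equiv t^i\xi't^{j+1}-t^{i+1}\xi't^j\pmod{F^5}.$$
Consecutive terms of the sum $d(t^n)=\sum_{i=0}^{n-1}t^i\xi't^{n-1-i}$ are therefore congruent modulo $dF^3+F^5$. So all $n$ terms are congruent to the last one, $t^{n-1}\xi'$. *QED*

## Differentials.

Below, a term containing a negative power of $t$ always has coefficient zero, and is to be omitted.

**Lemma 2.** *Let $x\in F^k$ be a cocycle, and suppose that*
$$\xi'x=dy+w,\qquad\text{where } y\in F^{k+1}\text{ and } w\in F^{k+4}.$$
*Then for every $n\ge0$ the element $t^n[x]_k$ survives to $E_4$, and*
$$d_4\big(t^n[x]_k\big)=nt^{n-1}[w]_{k+4}-n(n-1)t^{n-2}\xi'[y]_{k+1}.$$

**Proof.** The classes on the right are defined, because $dw=0$ and $dy\in F^{k+3}$. The case $n=0$ is trivial. For $n\geq1$ put
$$z=(t^n-c_n)x-nt^{n-1}y,$$
so that $z\equiv t^nx$ modulo $F^{k+1}$. By the Leibniz rule and Lemma 1,
$$dz\equiv nt^{n-1}(\xi'x-dy)-n\,d(t^{n-1})\,y=nt^{n-1}w-n\,d(t^{n-1})\,y\pmod{F^{k+5}}.$$
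Both terms on the right lie in $F^{k+4}$, so $[z]_k=t^n[x]_k$ survives to $E_4$. Since $E_2$ is graded commutative, $[d(t^{n-1})]_3=(n-1)t^{n-2}\xi'$, and so $[dz]_{k+4}$ is the stated element. *QED*

Suppose that $\chi\in H^*(G)$ is annihilated by both $\xi$ and $\xi'$. Then there are $\psi,\psi'\in A$ with $d\psi=\chi\xi$ and $d\psi'=\xi'\chi$. With the signs used in [5], the Massey product $\langle\xi',\chi,\xi\rangle$ is the set of classes of the cocycles $-\xi'\psi-\psi'\xi$ that arise in this way.

**Theorem 3** (Leary)**.** *Let $E$ be a central extension with kernel a cyclic $p$-group $C$ and quotient any discrete group $G$, and let $u$, $t$, $\xi$, $\xi'$ be as in the introduction. Let $\chi\in H^k(G)$ and $n\ge0$.*

*a) If $\xi\chi=0$ and $\xi'\chi=0$, then $t^nu\chi$ survives to $E_4$, and*
$$d_4(t^nu\chi)=nt^{n-1}\langle\xi',\chi,\xi\rangle,$$
*where any element of the Massey product may be used.*

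*b) If $\xi'\chi=\xi\chi'$ for some $\chi'\in H^{k+1}(G)$, then $t^n\chi$ survives to $E_4$, and*
$$d_4(t^n\chi)=n(n-1)t^{n-2}u\xi'\chi'.$$

**Remark.** The differential $d_r$ of [5] is $(-1)^{r+1}$ times the usual one. Passing to that convention changes the signs of $d_4$, $\xi$ and $\chi'$, and so leaves both formulae as they are.

**Proof.** a) Choose any $\psi\in A^{k+1}$ and $\psi'\in A^{k+2}$ as above, and put
$$x=(-1)^k\chi u-\psi,\qquad y=(-1)^k\psi'u.$$
Then $x$ is a cocycle with $[x]_k=u\chi$. Also $dy=(-1)^k\xi'\chi u+\psi'\xi$, so that
$$w=\xi'x-dy=-\xi'\psi-\psi'\xi\in A^{k+4}.$$
Since $y\in F^{k+2}$ we have $[y]_{k+1}=0$, and Lemma 2 gives the result.

b) Choose $\psi\in A^{k+2}$ with $d\psi=\xi'\chi-\xi\chi'$, and put
$$x=\chi,\qquad y=u\chi'+\psi.$$
Then $dy=\xi'x$, so $w=0$, while $[y]_{k+1}=u\chi'$. Lemma 2 gives the result, because $\xi'u=-u\xi'$ in $E_2$. *QED*

**Remark.** As in [5], this determines $d_4$ completely. The element $t^nu\chi$ survives to $E_4$ exactly when $\xi\chi=0$ and $n\xi'\chi=0$, and $t^n\chi$ does so exactly when $n\xi'\chi\in\xi H^*(G)$. Thus the theorem covers every survivor unless $p$ divides $n$. In that case $t^n$ survives to $E_5$ by Lemma 1, and the survivor is $t^n$ times the class of one of the cocycles $x$ above, so $d_4$ vanishes on it.

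**Corollary 4.** *Let $X\to B$ be a Serre fibration whose base $B$ and fibre $Y$ are path connected. Suppose that $u\in H^1(Y)$ and $t\in H^2(Y)$ transgress to $\xi$ and $\xi'$. Then statements a) and b) of Theorem 3 hold in the mod-$p$ Serre spectral sequence, with $H^*(B)$ in place of $H^*(G)$. In particular they hold for every principal fibration with fibre $BC$ over a path connected base.*

**Proof.** Let $R$ be the normalized singular cochains of $X$, and let $A$ consist of those pulled back from $B$. Let $F^i$ consist of the cochains that vanish on all simplices lying over the $(i-1)$-skeleton of the singular complex of $B$. This filtration has the three properties displayed at the start of the previous section. It gives the Serre spectral sequence, whose $E_2$-page $H^*(B;\mathcal H^*(Y))$ is graded commutative (see [7, §32] and [8, Chapter 5]).

The group structure was otherwise used only to show that $\xi'\smile_1t\in F^3$. This remains true, since $\xi'$ vanishes on every face of a simplex lying over the 2-skeleton. The proofs above therefore apply unchanged.

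Finally, a principal fibration with fibre $BC$ is induced from the path fibration over $K(C,2)$, in which $u$ and $t$ are transgressive [2], [9]. *QED*

**Remark.** Leary [5] deduced the case of fibre $BC$ from the theorem for groups, and noted that he had not looked for a direct proof. The argument above supplies one.

## References.

[1] F. R. Beyl, The spectral sequence of a group extension, *Bull. Sci. Math.* (2) **105** (1981), 417–434.

[2] H. Cartan, Sur les groupes d'Eilenberg-MacLane $H(\Pi,n)$ I and II, *Proc. Nat. Acad. Sci. U.S.A.* **40** (1954), 467–471 and 704–707.

[3] G. Hochschild and J.-P. Serre, Cohomology of group extensions, *Trans. Amer. Math. Soc.* **74** (1953), 110–134.

[4] D. M. Kan and W. P. Thurston, Every connected space has the homology of a $K(\pi,1)$, *Topology* **15** (1976), 253–258.

[5] I. J. Leary, A differential in the Lyndon-Hochschild-Serre spectral sequence, *J. Pure Appl. Algebra* **88** (1993), 155–168; arXiv:0711.4834.

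[6] W. Lin, G. Wang and Z. Xu, On the last Kervaire invariant problem, arXiv:2412.10879.

[7] J. P. May, *Simplicial Objects in Algebraic Topology*, Van Nostrand (1967).

[8] J. McCleary, *A User's Guide to Spectral Sequences*, second edition, Cambridge University Press (2001).

[9] J.-P. Serre, Cohomologie modulo 2 des complexes d'Eilenberg-MacLane, *Comment. Math. Helv.* **27** (1953), 198–232.

[10] N. E. Steenrod, Products of cocycles and extensions of mappings, *Ann. of Math.* **48** (1947), 290–320.
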